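\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ren}{\mathrm{Ren}}
\newcommand{\dd}{\,\mathrm{d}}
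\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Optimal joint low-rank approximation of the posterior mean and covariance for $f$-divergences in linear Gaussian inverse problems on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the simultaneous low-rank approximation of the posterior mean and covariance in linear Gaussian inverse problems on separable Hilbert spaces. Carere and Lie showed that spectral truncation minimises the data-averaged reverse Kullback--Leibler divergence, and left the forward divergence open. We prove that the same truncation minimises every data-averaged $f$-divergence for which $t^2f''(t)$ is nondecreasing, for both structure-preserving and structure-ignoring means, and we determine when the minimiser is unique. This covers both Kullback--Leibler divergences, the squared Hellinger distance, the $\chi^2$ and Jensen--Shannon divergences, and the Amari divergences of all orders $\alpha\geq0$. For R\'enyi divergences of nonnegative order and for the Hellinger distance, optimality holds in the stochastic order. The condition on $f$ is sharp: for $f$ of polynomial growth, it is necessary for optimality with respect to all dilations of $f$. Optimality fails for every negative order and for the total variation distance. In contrast, among all approximations that reweight the prior along $r$ fixed directions, Gaussian or not, truncation is optimal for every $f$-divergence.
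\end{abstract}

\noindent\textbf{Keywords}: linear Bayesian inverse problems, Gaussian measure, low-rank approximation, $f$-divergence, majorisation, likelihood-informed subspace
\vskip1ex
\noindent\textbf{MSC codes}: Primary: 60G15, 62F15; Secondary: 15A42, 60E15, 94A17

\section{Introduction}

In a linear Gaussian inverse problem, an unknown $X$ with prior distribution $\mu_\pr=\cN(0,\cC_\pr)$ on a Hilbert space $\cH$ is observed through
\begin{equation}\label{eq:model}
Y=GX+\zeta,\qquad \zeta\sim\cN(0,\cC_\obs).
\end{equation}
Given $Y=y\in\R^n$, the posterior is $\mu_\pos(y)=\cN(m_\pos(y),\cC_\pos)$, where
\[
m_\pos(y)=\cC_\pos G^*\cC_\obs^{-1}y,\qquad
\cC_\pos=\cC_\pr-\cC_\pr G^*(\cC_\obs+G\cC_\pr G^*)^{-1}G\cC_\pr,
\]
see \cite[Example 6.23]{Stuart}. In large problems one usually keeps only the $r$ leading eigenpairs of the prior-preconditioned Hessian when evaluating these formulas \cite{Flath}. It is then natural to ask for which notions of error this truncation is the best approximation of its rank.

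In finite dimensions, Spantini et al.\ \cite{Spantini} proved that truncation is optimal for the covariance under a family of spectral losses, and for the mean under a weighted Bayes risk. Carere and Lie treated Hilbert spaces, with the mean held exact in \cite{CLcov} and the covariance held exact in \cite{CL}. In practice both are approximated. For this joint problem, \cite[Proposition 6.1]{CL} proves optimality in the data-averaged reverse Kullback--Leibler (KL) divergence, and the forward KL divergence is posed there as an open problem. For the averaged Amari divergences and Hellinger distance, \cite[Section 5]{CL} gives upper bounds rather than minimisers, even when the covariance is exact. The recent work \cite{LSU} on reduced-order models also states joint optimality for the reverse KL divergence only.

A related literature reweights the prior by a function of a few linear features. Error bounds in KL and Amari divergences are proved in \cite{Zahm,LMZ,LCLMZ}, where Gaussian targets serve as explicitly solvable cases; see also \cite{Polette}. Projections of the data are studied in \cite{Giraldi,Baptista}. In \cite{Baptista} the averaged forward KL error is identified with a loss of mutual information. In finite dimensions, this identity and canonical correlation analysis already yield one case of our results, namely the forward KL divergence with a structure-ignoring mean.

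\subsection{Challenges of joint approximation}

The reverse KL divergence is the sum of a term that involves only the approximate mean and a term that involves only the approximate covariance, and the proof in \cite{CL} rests on this. For other divergences the two errors interact. One may correct the mean on one subspace and the covariance on another, so that up to $2r$ directions are affected. Our counterexamples show that this freedom can be used to beat truncation. A further difficulty is that a general $f$-divergence between Gaussians has no closed form and is not additive over independent coordinates.

\subsection{Contributions}

The first contribution is Theorem~\ref{thm:main}. It solves the joint approximation problem for every $f$-divergence with $t^2f''(t)$ nondecreasing, in both approximation classes of \cite{CL}, and it characterises uniqueness. The result of \cite{CL} is the boundary case in which $t^2f''(t)$ is constant, and the open problem of \cite{CL} is the case $t^2f''(t)=t$.

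The second contribution is optimality in distribution. By Theorem~\ref{thm:renyi}, truncation minimises the probability that a R\'enyi divergence of order $\alpha\geq0$ exceeds any given level. If the covariance is kept exact, the same holds for every $f$-divergence, by Corollary~\ref{cor:mean}. This turns the upper bounds of \cite{CL} into exact optimality statements.

The third contribution concerns the conjecture suggested by these results, that truncation is optimal for \emph{all} $f$-divergences. Proposition~\ref{prop:ridge} proves it for approximations that reweight the prior along $r$ fixed directions. Theorems~\ref{thm:sharp} and~\ref{thm:tv} disprove it for the classes of \cite{CL}, and show that our condition on $f$ cannot be weakened in a dilation-invariant way.

The proof of Theorem~\ref{thm:main} reduces the comparison of two divergences to the comparison of two traces. For this we apply to log-likelihood ratios the interpolation method for infinitely divisible laws of Houdr\'e, P\'erez-Abreu and Surgailis \cite{HPS}. The device of adding an independent exponential variable to a Gaussian quadratic form is familiar from the work of Sz\'ekely and Bakirov \cite{SB}. The main new ingredients are the two trace inequalities in Lemmas~\ref{lem:cov} and~\ref{lem:mean}.

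\subsection{Outline}

Section~\ref{sec:classes} defines the approximations. Section~\ref{sec:div} introduces the divergences and reduces the problem to one about matrices. Section~\ref{sec:joint} contains the optimality results for joint approximation, Section~\ref{sec:proj} treats projections, and Section~\ref{sec:examples} gives the counterexamples. Section~\ref{sec:conclusion} concludes. Standard facts are collected in Appendix~\ref{app:aux}, and the proofs are in Appendix~\ref{app:proofs}.

\subsection{Notation}

We write $(u\otimes v)h=\langle v,h\rangle u$. The Frobenius norm is $\|\cdot\|_F$. Eigenvalues $\lambda_j(\cdot)$ of symmetric matrices and singular values $\sigma_j(\cdot)$ are listed in nonincreasing order, and $\tr g(H)=\sum_jg(\lambda_j(H))$. For a diagonal matrix $M$, possibly rectangular, $M_{>r}$ is obtained by setting the first $r$ diagonal entries to zero. For random variables with values in $[0,\infty]$, we write $U\preceq V$ if $\mathbb P(U>t)\leq\mathbb P(V>t)$ for all $t$. The letter $\eta$ denotes a standard exponential random variable that is independent of everything else.

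\section{Low-rank posterior approximations}\label{sec:classes}

We work in the setting of \cite{CL}. The space $\cH$ is real and separable, $\mu_\pr$ is nondegenerate, $G:\cH\to\R^n$ is bounded and linear, $\cC_\obs$ is invertible, and $X$ and $\zeta$ are independent. Let $k=\rank G$, and take a singular value decomposition
\begin{equation}\label{eq:svd}
\cC_\pr^{1/2}G^*\cC_\obs^{-1/2}=\sum_{j=1}^k\sqrt{a_j}\,w_j\otimes\varphi_j,\qquad a_1\geq\dots\geq a_k>0.
\end{equation}
Put $a_j=0$ for $j>k$. The $a_j$ are the eigenvalues of the prior-preconditioned Hessian, denoted by $-\lambda_j/(1+\lambda_j)$ in \cite{CL}. By \eqref{eq:svd}, $w_j\in\ran\cC_\pr^{1/2}$ for $j\leq k$. We fix $1\leq r<k$, since for $r\geq k$ the posterior is reproduced exactly.

The structure-preserving means, the structure-ignoring means and the covariances considered in \cite{CL} are, with $A$, $B$ and $K$ bounded and linear,
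\begin{align*}
\mathscr M_r^{(1)}&=\{(\cC_\pr-B)G^*\cC_\obs^{-1}:\ \rank B\leq r,\ \ran BG^*\subset\ran\cC_\pr^{1/2}\},\\
\mathscr M_r^{(2)}&=\{A:\R^n\to\cH:\ \rank A\leq r,\ \ran A\subset\ran\cC_\pr^{1/2}\},\\
\mathscr C_r&=\{\cC_\pr-KK^*>0:\ K:\R^r\to\cH,\ \ran K\subset\ran\cC_\pr\}.
\end{align*}
For $(A,\cC)\in\mathscr M_r^{(i)}\times\mathscr C_r$, the measure $\cN(Ay,\cC)$ is equivalent to $\mu_\pos(y)$, see \cite[Sections 4 and 5]{CL}. The truncated operators are
\begin{gather*}
\cC_r^\opt=\cC_\pr-\sum_{j\leq r}\frac{a_j}{1+a_j}(\cC_\pr^{1/2}w_j)\otimes(\cC_\pr^{1/2}w_j),\\
A_r^{\opt,(1)}=\cC_r^\opt G^*\cC_\obs^{-1},\qquad
A_r^{\opt,(2)}=\sum_{j\leq r}\frac{\sqrt{a_j}}{1+a_j}(\cC_\pr^{1/2}w_j)\otimes(\cC_\obs^{-1/2}\varphi_j).
\end{gather*}
We call $(A_r^{\opt,(i)},\cC_r^\opt)$ the \emph{truncated pair} and write $\mu_r^{(i)}(y)=\cN(A_r^{\opt,(i)}y,\cC_r^\opt)$. Finally, we set $\gamma(1)=3$, $\gamma(2)=1$ and $b_j=a_j^{\gamma(i)/2}$.

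\section{Divergences between equivalent Gaussian measures}\label{sec:div}

For convex $f:(0,\infty)\to\R$ and equivalent probability measures $\mu,\nu$, let
\[
D_f(\mu\Vert\nu)=\int f\Bigl(\frac{\mathrm d\mu}{\mathrm d\nu}\Bigr)\dd\nu-f(1)\in[0,\infty].
\]
Adding an affine function to $f$ does not change $D_f$. The exact posterior will always be the first argument.

\begin{definition}
The class $\mathscr F$ consists of the convex functions $f$ with locally absolutely continuous derivative such that $t^2f''(t)=\omega(\log t)$ almost everywhere, for some nondecreasing $\omega:\R\to[0,\infty)$.
\end{definition}

The following generators belong to $\mathscr F$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
divergence & $f(t)$ & $t^2f''(t)$\\\hline
reverse KL & $-\log t$ & $1$\\
forward KL & $t\log t$ & $t$\\
Amari, order $\alpha>0$, $\alpha\neq1$ & $t^\alpha/(\alpha(\alpha-1))$ & $t^\alpha$\\
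squared Hellinger & $(1-\sqrt t)^2$ & $\sqrt t/2$\\
Pearson $\chi^2$ & $(t-1)^2$ & $2t^2$\\
Jensen--Shannon & $\frac12t\log t-\frac12(1+t)\log(1+t)$ & $t/(2+2t)$
\end{tabular}
\end{center}
We normalise the R\'enyi divergence as in \cite{CL},
\[
D_{\ren,\alpha}(\mu\Vert\nu)=\frac1{\alpha(\alpha-1)}\log\int\Bigl(\frac{\mathrm d\mu}{\mathrm d\nu}\Bigr)^\alpha\dd\nu ,
\]
and let $D_{\ren,0}$ and $D_{\ren,1}$ be the reverse and forward KL divergences. The Amari divergence of order $\alpha$ is a strictly increasing function of $D_{\ren,\alpha}$, and the Hellinger distance is a strictly increasing function of $D_{\ren,1/2}$.

The next lemma expresses the approximation error in coordinates in which the posterior is standard. For $d\geq k$, let $\Lambda\in\R^{d\times d}$ and $M\in\R^{d\times n}$ be the diagonal matrices with entries $a_j$ and $b_j$ respectively.

\begin{lemma}\label{lem:reduction}
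Let $(A,\cC)\in\mathscr M_r^{(i)}\times\mathscr C_r$. There exist $d\geq k$ and matrices
\[
E=M-N,\qquad \Delta=\Lambda-T,\qquad \rank N\leq r,\quad \rank T\leq r,\quad T\geq0,\quad I+\Delta>0,
\]
such that, for every convex $f$,
\begin{equation}\label{eq:reduction}
D_f(\mu_\pos(Y)\Vert\cN(AY,\cC))=D_f(\cN(0,I)\Vert\cN(E\xi,I+\Delta)).
\end{equation}
Here $\xi\sim\cN(0,I_n)$ is a fixed linear function of $Y$. We have $(E,\Delta)=(M_{>r},\Lambda_{>r})$ if and only if $(A,\cC)$ is the truncated pair.
\end{lemma}

Averaging \eqref{eq:reduction} gives the divergence between the two joint laws of parameter and data, which are centred Gaussians:
\begin{equation}\label{eq:joint}
\E\,D_f(\mu_\pos(Y)\Vert\cN(AY,\cC))=\cD_f(R(E,\Delta)),\qquad
R(E,\Delta)=\begin{pmatrix}\Delta+EE^\top&E\\E^\top&0\end{pmatrix},
\end{equation}
where $\cD_f(R)=D_f(\cN(0,I)\Vert\cN(0,I+R))$. For a nonnegative function $\psi$ on $(-1,\infty)$ and for $\alpha\in\R$, define
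\[
g_\psi(t)=\int_0^t\frac{u}{1+u}\,\psi(u)\dd u,\qquad h_\alpha(t)=\int_0^t\frac{u}{(1+u)(1+\alpha u)}\dd u .
\]
Both functions are nonnegative, where $h_\alpha$ is defined for $1+t>0$ and $1+\alpha t>0$. In particular $h_0(t)=t-\log(1+t)$. Taking a Schur complement gives
\begin{equation}\label{eq:det}
\det(I+R(E,\Delta))=\det(I+\Delta),\qquad \tr h_0(R(E,\Delta))=\tr h_0(\Delta)+\|E\|_F^2 .
\end{equation}
Although $\cD_f(R)$ is in general not a sum over the eigenvalues of $R$, the difference of any two of its values is a difference of such sums.

\begin{lemma}\label{lem:interp}
Let $R_0,R_1>-I$ be symmetric matrices. There is a real random variable $L$, depending only on $R_0$ and $R_1$, with the following property. If $f''(t)=t^{-2}\omega(\log t)$ for a measurable and locally bounded $\omega\geq0$, and if $\psi(t)=\E\,\omega(L-t\eta)$, then
\begin{equation}\label{eq:interp}
\cD_f(R_1)+\tfrac12\tr g_\psi(R_0)=\cD_f(R_0)+\tfrac12\tr g_\psi(R_1)\qquad\text{in }[0,\infty].
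\end{equation}
If $R_0$ and $R_1$ have size at most $m$ and spectra in $[-\delta,\delta]$ with $\delta\leq\frac12$, then $|L|\preceq\delta(2m+\Gamma)$, where $\Gamma$ has the gamma distribution with shape $m$ and scale $1$.
\end{lemma}

\section{Optimal joint approximation of the mean and covariance}\label{sec:joint}

\begin{problem}\label{prob:joint}
Given a convex $f$ and $i\in\{1,2\}$, minimise $\E\,D_f(\mu_\pos(Y)\Vert\cN(AY,\cC))$ over all $(A,\cC)\in\mathscr M_r^{(i)}\times\mathscr C_r$.
\end{problem}

We begin with the R\'enyi divergences, for which a short argument gives a stronger conclusion.

\begin{theorem}\label{thm:renyi}
Let $i\in\{1,2\}$, $\alpha\in[0,\infty)$ and $(A,\cC)\in\mathscr M_r^{(i)}\times\mathscr C_r$. Then
\begin{equation}\label{eq:stoch}
D_{\ren,\alpha}(\mu_\pos(Y)\Vert\mu_r^{(i)}(Y))=\frac12\sum_{j=r+1}^k\Bigl(h_\alpha(a_j)+\frac{a_j^{\gamma(i)}\xi_j^2}{1+\alpha a_j}\Bigr)\preceq D_{\ren,\alpha}(\mu_\pos(Y)\Vert\cN(AY,\cC)).
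\end{equation}
If $a_r>a_{r+1}$, then the two sides have equal expectations only for the truncated pair.
\end{theorem}

Thus the truncated pair minimises every quantile of the R\'enyi divergence, and the expectation of every nondecreasing function of it. This applies in particular to the Hellinger distance itself, and not only to its square. Integrating \eqref{eq:stoch} gives the minimal losses.

\begin{corollary}\label{cor:values}
The minimal averaged forward KL divergence is
\[
\frac12\sum_{j>r}\bigl(\log(1+a_j)+a_j^2-a_j\bigr)\quad\text{for }i=1,\qquad\quad\frac12\sum_{j>r}\log(1+a_j)\quad\text{for }i=2 .
\]
For $\alpha>0$, $\alpha\neq1$, the minimal averaged Amari divergence is
\[
\frac1{\alpha(\alpha-1)}\Biggl(\prod_{j>r}\frac{(1+a_j)^{\alpha/2}}{\bigl(1+\alpha a_j+\alpha(1-\alpha)a_j^{\gamma(i)}\bigr)^{1/2}}-1\Biggr)
\]
if all the expressions under the square roots are positive, and is infinite otherwise.
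\end{corollary}

The proof of Theorem~\ref{thm:renyi} also settles the mean approximation problem of \cite{CL} for all divergences.

\begin{corollary}\label{cor:mean}
For every convex $f$, $i\in\{1,2\}$ and $A\in\mathscr M_r^{(i)}$,
\[
D_f(\mu_\pos(Y)\Vert\cN(A_r^{\opt,(i)}Y,\cC_\pos))\preceq D_f(\mu_\pos(Y)\Vert\cN(AY,\cC_\pos)).
\]
\end{corollary}

To solve Problem~\ref{prob:joint} beyond the Amari family, we need two trace inequalities. The first bounds the gain from a rank-$r$ covariance update, whatever the error in the mean. The second identifies the best mean when the covariance is not updated.

\begin{lemma}\label{lem:cov}
Let $\psi\geq0$ be bounded and nonincreasing. Let $E\in\R^{d\times n}$ be arbitrary, and let $T\geq0$ satisfy $\rank T\leq r$ and $I+\Lambda-T>0$. Then
\[
\tr g_\psi(R(E,\Lambda-T))\geq\tr g_\psi(R(E,\Lambda))-\sum_{j\leq r}g_\psi(a_j).
\]
Equality holds if $(E,\Lambda-T)=(M_{>r},\Lambda_{>r})$.
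\end{lemma}

\begin{lemma}\label{lem:mean}
Let $\psi\geq0$ be bounded, with $t\mapsto t\psi(t)$ nondecreasing. If $\rank N\leq r$, then
\[
\tr g_\psi(R(M-N,\Lambda))\geq\tr g_\psi(R(M_{>r},\Lambda)).
\]
\end{lemma}

For bounded $\omega$, the function $\psi$ in Lemma~\ref{lem:interp} always satisfies the hypothesis of Lemma~\ref{lem:mean}. It satisfies that of Lemma~\ref{lem:cov} when $\omega$ is nondecreasing. This leads to the main result.

\begin{theorem}\label{thm:main}
Let $f\in\mathscr F$ and $i\in\{1,2\}$. Then $(A_r^{\opt,(i)},\cC_r^\opt)$ solves Problem~\ref{prob:joint}. If $f$ is strictly convex and the minimal loss is finite, then the solution is unique if and only if $a_r>a_{r+1}$.
\end{theorem}

\begin{remark}[Infinitely many observations]\label{rmk:infinite}
The right-hand side of \eqref{eq:reduction} also makes sense for $k=n=d=\infty$, provided that $\sum_ja_j<\infty$. The optimality statements of Theorems~\ref{thm:renyi} and~\ref{thm:main} persist in this sequence model. Indeed, keeping only the first $m>r$ parameter coordinates does not increase the divergence. The first $m$ rows of $E$ lie in a space of dimension at most $m+r$ that contains the first $m$ data coordinates, so the result is an instance of the finite problem with $k=m$. As $m\to\infty$, the losses of the truncated pairs of these finite problems increase to the loss of the truncated pair, by Lemma~\ref{lem:dpi}.
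\end{remark}

\section{Characterisation through optimal projection}\label{sec:proj}

By \cite[Proposition 7.1]{CL}, $\mu_r^{(2)}$ is the exact posterior for a forward model $GP$, where $P$ is a particular projector of rank $r$. Any posterior obtained from a projector of rank at most $r$ has the form
\begin{equation}\label{eq:ridge}
\nu(y)(\mathrm dx)=\ell(y,Ux)\,\mu_\pr(\mathrm dx),
\end{equation}
where $U:\cH\to\R^r$ is bounded and linear and $\ell$ is positive and measurable. This form includes non-Gaussian approximations that depend nonlinearly on the data. It confines the whole update to one subspace, and then no condition on $f$ is needed.

\begin{proposition}\label{prop:ridge}
For every convex $f$ and every family of probability measures of the form \eqref{eq:ridge},
\[
\E\,D_f(\mu_\pos(Y)\Vert\nu(Y))\geq\E\,D_f(\mu_\pos(Y)\Vert\mu_r^{(2)}(Y)).
\]
\end{proposition}

For the forward KL divergence in finite dimensions, this can be deduced from \cite{Baptista}. Our proof uses the known fact that the $f$-information between two Gaussian vectors is monotone in their canonical correlations; see \cite{Butucea} for a recent treatment.

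\section{Examples}\label{sec:examples}

All our counterexamples come from one two-dimensional problem.

\begin{example}[Rotating the covariance update]\label{ex:rot}
Let $\cH=\R^2$, $\cC_\pr=\cC_\obs=I$, $G=\sqrt a\,I$ with $a>0$, and $r=1$. Take $w_j=\varphi_j=e_j$, the standard basis. For $\varepsilon\in[0,1]$, put $v_\varepsilon=(\sqrt{1-\varepsilon},\sqrt\varepsilon)^\top$ and
\[
\nu_\varepsilon(y)=\cN\Bigl(A_1^{\opt,(i)}y,\ I-\frac a{1+a}v_\varepsilon v_\varepsilon^\top\Bigr).
\]
These approximations are admissible in Problem~\ref{prob:joint}, and $\nu_0=\mu_1^{(i)}$. With $b=a^{\gamma(i)/2}$, Lemma~\ref{lem:reduction} gives $E=b\,e_2e_2^\top$ and $\Delta_\varepsilon=a(I-v_\varepsilon v_\varepsilon^\top)$. The matrix $R_\varepsilon=R(E,\Delta_\varepsilon)$ has characteristic polynomial
\begin{equation}\label{eq:charpoly}
\det\bigl(t^2I-t\Delta_\varepsilon-(1+t)EE^\top\bigr)=t\bigl[t(t-p)(t+q)+\varepsilon ab^2(1+t)\bigr],
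\end{equation}
where $p,q>0$ are determined by $p-q=a+b^2$ and $pq=b^2$.
\end{example}

The range of orders in Theorem~\ref{thm:renyi} cannot be enlarged. If $\alpha<0$ and $a<1/|\alpha|$, then formula \eqref{eq:renyi} below gives
\[
D_{\ren,\alpha}(\mu_\pos\Vert\nu_1)=\tfrac12\bigl(h_\alpha(a)+b^2\xi_2^2\bigr)<\tfrac12\Bigl(h_\alpha(a)+\frac{b^2\xi_2^2}{1+\alpha a}\Bigr)=D_{\ren,\alpha}(\mu_\pos\Vert\nu_0)\quad\text{almost surely}.
\]
The next theorem gives a converse for general $f$. It involves the dilations $t\mapsto f(st)$, $s>0$, which amount to giving the two measures unequal weights. The class $\mathscr F$ is closed under dilation, and a dilation changes an Amari divergence only by a constant factor.

\begin{theorem}\label{thm:sharp}
Let $i\in\{1,2\}$, and let $f$ be convex with $|f(t)|\leq C(t^\beta+t^{-\beta})$ for some $C,\beta>0$. The following are equivalent.
\begin{enumerate}
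\item[(a)] $f\in\mathscr F$.
\item[(b)] For every $s>0$, every model \eqref{eq:model} and every $r$, the truncated pair solves Problem~\ref{prob:joint} for $f(s\,\cdot)$.
\item[(c)] For all $s,a>0$, the approximation $\nu_0$ in Example~\ref{ex:rot} has averaged $f(s\,\cdot)$-divergence at most that of $\nu_1$.
\end{enumerate}
\end{theorem}

The total variation distance $D_{\mathrm{TV}}$ is generated by $f(t)=(t-1)_+$, which is not in $\mathscr F$. Theorem~\ref{thm:sharp} shows that optimality fails for some dilation of this function. In fact no dilation is needed.

\begin{theorem}\label{thm:tv}
Let $i\in\{1,2\}$. For all sufficiently small $a>0$, there exists $\varepsilon>0$ such that, in Example~\ref{ex:rot},
\[
\E\,D_{\mathrm{TV}}(\mu_\pos(Y),\nu_\varepsilon(Y))<\E\,D_{\mathrm{TV}}(\mu_\pos(Y),\mu_1^{(i)}(Y)).
\]
\end{theorem}

Both sides depend continuously on $a_1$, so the strict inequality persists when $a_1$ is slightly larger than $a_2$.

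\begin{remark}[Sign of the covariance update]
The requirement in $\mathscr C_r$ that the update be nonpositive cannot be removed from Theorem~\ref{thm:main}. In Example~\ref{ex:rot} with $i=1$ and $a>1$, the choice $\Delta=\diag(a,a^3)$ corresponds to a nonnegative update of rank one. By \eqref{eq:renyi}, its averaged forward KL divergence is $\frac12(h_1(a)+\log(1+a^3))$. For large $a$, this is smaller than the loss $\frac12(h_1(a)+a^3/(1+a))$ of the truncated pair.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Spectral truncation solves the joint mean and covariance approximation problem for every $f$-divergence with $t^2f''(t)$ nondecreasing. In particular, it does so for all the divergences considered in \cite{CL}. Among generators of polynomial growth, no larger dilation-invariant class has this property, and optimality fails in total variation. By Corollary~\ref{cor:mean} and Proposition~\ref{prop:ridge}, such failures disappear if only the mean is approximated, or if the whole update is confined to one subspace of dimension $r$.

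Two questions are not settled here. We do not determine the minimiser of the averaged total variation distance. We also do not decide whether truncation can be optimal in every model for an individual $f\notin\mathscr F$, while failing for some of its dilations.

\appendix

\section{Auxiliary results}\label{app:aux}

\begin{lemma}[{\cite[Chapter III]{Bhatia}, \cite[Chapters 4 and 7]{HJ}}]\label{lem:matrix}
Let $H$ be a symmetric matrix and let $Q$ be any matrix. The following hold whenever the indices are in range.
\begin{enumerate}
\item[(i)] (Weyl) If $T\geq0$ and $\rank T\leq r$, then $\lambda_j(H)\geq\lambda_j(H-T)\geq\lambda_{j+r}(H)$. If $\rank N\leq r$, then $\sigma_j(Q-N)\geq\sigma_{j+r}(Q)$.
\item[(ii)] (Cauchy) If $H'$ is the compression of $H$ to a subspace of codimension $r$, then $\lambda_j(H)\geq\lambda_j(H')\geq\lambda_{j+r}(H)$.
\item[(iii)] (Eckart--Young) If $\sigma_r(Q)>\sigma_{r+1}(Q)$, then the truncated singular value decomposition of $Q$ is the only minimiser of $\|Q-N\|_F$ subject to $\rank N\leq r$.
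\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{AS,LV}]\label{lem:dpi}
Applying the same Markov kernel to $\mu$ and $\nu$ does not increase $D_f(\mu\Vert\nu)$. If an increasing sequence of $\sigma$-algebras generates the whole $\sigma$-algebra, then the $f$-divergences between the restrictions of $\mu$ and $\nu$ increase to $D_f(\mu\Vert\nu)$.
\end{lemma}

A Gaussian integral shows that, for $\alpha\in\R$ and symmetric $\Delta>-I$,
\begin{equation}\label{eq:renyi}
D_{\ren,\alpha}(\cN(0,I)\Vert\cN(m,I+\Delta))=\tfrac12\tr h_\alpha(\Delta)+\tfrac12m^\top(I+\alpha\Delta)^{-1}m
\end{equation}
if $I+\alpha\Delta>0$, and that the divergence is infinite otherwise. For $\alpha\notin\{0,1\}$, we have $h_\alpha(t)=(\log(1+\alpha t)-\alpha\log(1+t))/(\alpha(1-\alpha))$. We also use the identity
\begin{equation}\label{eq:exp}
\phi(\tau)=\E\,\phi(\tau-t\eta)+t\,\E\,\phi'(\tau-t\eta),\qquad \tau,t\in\R,
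\end{equation}
which holds for Lipschitz functions $\phi$ by integration by parts.

\section{Proofs of results}\label{app:proofs}

\subsection{Proofs of Section~\ref{sec:div}}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We use the square roots of \cite[Section 5]{CL}. With $\widehat\Lambda=\sum_ja_jw_j\otimes w_j$, let
\[
S=\cC_\pr^{1/2}(I+\widehat\Lambda)^{-1/2},\qquad S_{\mathrm y}=\cC_\obs^{1/2}\Bigl(I+\sum_ja_j\varphi_j\otimes\varphi_j\Bigr)^{1/2}.
\]
Then $S$ is injective with range $\ran\cC_\pr^{1/2}$, we have $SS^*=\cC_\pos$, and $\xi=S_{\mathrm y}^{-1}Y$ is standard Gaussian. By \eqref{eq:svd},
\[
S^{-1}m_\pos(Y)=\sum_j\sqrt{a_j}\,\langle\varphi_j,\xi\rangle w_j,\qquad
S^{-1}\cC_\pr G^*\cC_\obs^{-1}Y=\sum_j\sqrt{a_j}\,(1+a_j)\langle\varphi_j,\xi\rangle w_j .
\]
It follows that $S^{-1}(AY-m_\pos(Y))=\pm(\sum_jb_jw_j\otimes\varphi_j-\widehat N)\xi$. For $i=1$ the sign is $+$ and $\widehat N=S^{-1}BG^*\cC_\obs^{-1}S_{\mathrm y}$. For $i=2$ the sign is $-$ and $\widehat N=S^{-1}AS_{\mathrm y}$. In both cases $\rank\widehat N\leq r$. Moreover,
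\[
\cC=S(I+\widehat\Lambda-\widehat T)S^*,\qquad \widehat T=(S^{-1}K)(S^{-1}K)^* .
\]
Since $\cN(AY,\cC)$ and $\mu_\pos(Y)$ are equivalent, the Feldman--Hajek theorem shows that $I+\widehat\Lambda-\widehat T$ is positive and invertible.

Choose an orthonormal basis $(e_j)$ of $\cH$ such that $e_j=w_j$ for $j\leq k$, and such that the ranges of $\widehat N$ and $\widehat T$ lie in $\Span(e_1,\dots,e_d)$. Extend $(\varphi_j)$ to an orthonormal basis of $\R^n$. Let $N$ and $T$ be the matrices of $\widehat N$ and $\widehat T$ in these bases. The map $z\mapsto m_\pos(Y)+\sum_jz_jSe_j$ is an isomorphism, modulo null sets, from the standard Gaussian product measure to $\mu_\pos(Y)$; see \cite[Chapter 3]{Bogachev}. In the coordinates $z$, the measure $\cN(AY,\cC)$ is the product of $\cN(\pm E\xi,I+\Delta)$ and standard Gaussian factors. The common factors cancel from the density, and the reflection $z\mapsto-z$ removes the sign. This proves \eqref{eq:reduction}.

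Substituting the truncated pair gives $\widehat T=\sum_{j\leq r}a_jw_j\otimes w_j$ and $\widehat N=\sum_{j\leq r}b_jw_j\otimes\varphi_j$. Conversely, $\widehat N$ and $\widehat T$ determine $A$ and $\cC$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Let $R>-I$ have eigenvalues $t_j$. Under $\cN(0,I+R)$, the logarithm of the density of $\cN(0,I)$ with respect to $\cN(0,I+R)$ is distributed as $\frac12\sum_j(\log(1+t_j)-t_jz_j^2)$, where the $z_j$ are independent standard Gaussians. This is the law at time $1$ of the L\'evy process
\[
L^R_\theta=\sum_j\Bigl(\frac\theta2\log(1+t_j)-t_j\Gamma^j_{\theta/2}\Bigr),
\]
where the $\Gamma^j$ are independent standard gamma processes. With $F(\tau)=f(e^\tau)$, we therefore have $\cD_f(R)=\E F(L_1^R)-F(0)$. Take $L^{R_0}$ and $L^{R_1}$ independent and set $L_\theta=L_\theta^{R_1}+L_{1-\theta}^{R_0}$. Let $L$ be $L_\theta$ evaluated at an independent uniform $\theta\in[0,1]$. The bound on $|L|$ follows from $|\log(1+t)|\leq2|t|$ for $|t|\leq\frac12$.

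Suppose first that $\omega$ is bounded. After adding a linear function to $f$, we have
\[
F'(\tau)=-\int_0^\infty e^{-u}\omega(\tau+u)\dd u,\qquad F''-F'=\omega\quad\text{almost everywhere}.
\]
In particular, $F'$ is bounded and Lipschitz. The generator of $L^R$ is $\sum_j\mathcal A_{t_j}$, where
\[
\mathcal A_tF(\tau)=\frac12\log(1+t)F'(\tau)+\frac12\int_0^\infty\bigl(F(\tau-tu)-F(\tau)\bigr)\frac{e^{-u}}u\dd u .
\]
We have $\mathcal A_0F=0$. By \eqref{eq:exp} applied to $\phi=F'$, for $t\neq0$,
\[
\partial_t\mathcal A_tF(\tau)=\frac12\Bigl(\frac{F'(\tau)}{1+t}-\E F'(\tau-t\eta)\Bigr)=\frac t{2(1+t)}\,\E\,\omega(\tau-t\eta).
\]
Hence $\E\,\mathcal A_tF(L)=\frac12g_\psi(t)$. By Dynkin's formula, $(\theta,\theta')\mapsto\E F(L^{R_1}_\theta+L^{R_0}_{\theta'})$ is continuously differentiable, and its partial derivatives are given by the two generators. Thus
\[
\E F(L_1)-\E F(L_0)=\int_0^1\E\Bigl[\sum_j\mathcal A_{\lambda_j(R_1)}F(L_\theta)-\sum_j\mathcal A_{\lambda_j(R_0)}F(L_\theta)\Bigr]\dd\theta
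=\tfrac12\tr g_\psi(R_1)-\tfrac12\tr g_\psi(R_0),
\]
which is \eqref{eq:interp}.

For general $\omega$, apply this to $\min(\omega,m)$ and let $m\to\infty$. When normalised by $f(1)=f'(1)=0$, the corresponding functions increase to $f$. Each of the four terms in \eqref{eq:interp} then converges, by monotone convergence.
\end{proof}

\subsection{Proofs of Section~\ref{sec:joint}}

\begin{proof}[Proof of Theorem~\ref{thm:renyi}]
The equality in \eqref{eq:stoch} follows from Lemma~\ref{lem:reduction} and \eqref{eq:renyi}. For the inequality we may assume that $I+\alpha\Delta>0$. By Lemma~\ref{lem:matrix}(i), $\lambda_j(\Delta)\geq a_{r+j}>0$ for $j\leq k-r$. Since $h_\alpha$ is positive away from $0$ and strictly increasing on $[0,\infty)$,
\begin{equation}\label{eq:covterm}
\tr h_\alpha(\Delta)\geq\sum_{j>r}h_\alpha(a_j).
\end{equation}
Next, $\Delta\leq\Lambda$ and $\alpha\geq0$ imply $(I+\alpha\Delta)^{-1}\geq(I+\alpha\Lambda)^{-1}$. Therefore
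\[
(E\xi)^\top(I+\alpha\Delta)^{-1}E\xi\geq\|\widetilde E\xi\|^2,\qquad \widetilde E=(I+\alpha\Lambda)^{-1/2}(M-N).
\]
The function $a\mapsto a^{\gamma(i)}/(1+\alpha a)$ is strictly increasing. By Lemma~\ref{lem:matrix}(i), it follows that $\sigma_j(\widetilde E)^2\geq b_{r+j}^2/(1+\alpha a_{r+j})$. Since $\|\widetilde E\xi\|^2$ has the law of $\sum_j\sigma_j(\widetilde E)^2\xi_j^2$, this proves \eqref{eq:stoch}.

Suppose that $a_r>a_{r+1}$ and that the expectations agree. Then \eqref{eq:covterm} is an equality, so the nonzero eigenvalues of $\Delta$ are exactly $a_{r+1},\dots,a_k$. Hence $\|\Lambda-T\|_F$ is minimal, and $\Delta=\Lambda_{>r}$ by Lemma~\ref{lem:matrix}(iii). Likewise $\|\widetilde E\|_F$ is minimal, so $E=M_{>r}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Use \eqref{eq:stoch} together with $h_1(a)=\log(1+a)-a/(1+a)$ and $\E\,e^{-c\xi_j^2/2}=(1+c)^{-1/2}$ for $c>-1$. The last expectation is infinite for $c\leq-1$.
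\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
As in Lemma~\ref{lem:reduction}, the divergence equals $D_f(\cN(0,I)\Vert\cN(E\xi,I))$. By rotation invariance it depends only on $\|E\xi\|$. It is nondecreasing in $\|E\xi\|$, as observed in \cite{AS}: apply Lemma~\ref{lem:dpi} to the kernels $x\mapsto\cN(\theta x,(1-\theta^2)I)$ with $\theta\in[0,1]$. Finally, the previous argument with $\alpha=0$ gives $\|M_{>r}\xi\|\preceq\|E\xi\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
The equality case holds because the nonzero eigenvalues of $R(M_{>r},\Lambda)$ are those of $R(M_{>r},\Lambda_{>r})$ together with $a_1,\dots,a_r$.

The inequality is linear in $\psi$. Almost everywhere, $\psi$ is a nonnegative mixture of the indicator functions of $(-1,c)$, for $c\in(-1,\infty]$. It therefore suffices to treat such an indicator, and we write $g_c$ for the corresponding function $g_\psi$. Note that $R(E,\Lambda-T)=R(E,\Lambda)-(T\oplus0)$.

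If $c\leq0$, then $g_c$ is nonincreasing, and the claim follows from Lemma~\ref{lem:matrix}(i).

Let $c>0$, so that $g_c(t)=h_0(\min(t,c))$. Put $l=\#\{j\leq r:a_j>c\}$, and write $T=JJ^\top$ with $J\in\R^{d\times r}$. Let $\Pi$ be the orthogonal projector onto an $l$-dimensional subspace of $\R^r$ that contains $J^\top e_1,\dots,J^\top e_l$. Then
\[
T=T_1+T_2,\qquad T_1=J\Pi J^\top\geq0,\qquad T_2=J(I-\Pi)J^\top\geq0 .
\]
Here $\rank T_1\leq l$, $\rank T_2\leq r-l$, and $T_2e_j=0$ for $j\leq l$. We subtract these two matrices in turn. Set
\[
R=R(E,\Lambda),\qquad R'=R(E,\Lambda-T_2),\qquad R''=R(E,\Lambda-T),
\]
so that $R\geq R'\geq R''>-I$.

The function $h_0-g_c$ is nondecreasing. Together with \eqref{eq:det}, this gives
\[
\tr g_c(R)-\tr g_c(R')\leq\tr h_0(R)-\tr h_0(R')=\tr h_0(\Lambda)-\tr h_0(\Lambda-T_2).
\]
The matrix $T_2$ changes only the block $\diag(a_{l+1},\dots,a_d)$ of $\Lambda$. By Lemma~\ref{lem:matrix}(i), the $j$-th eigenvalue of the changed block is at least $a_{r+j}\geq0$, for $j\leq d-r$. Since $h_0$ is nonnegative and increases on $[0,\infty)$,
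\begin{equation}\label{eq:gain1}
\tr g_c(R)-\tr g_c(R')\leq\sum_{l<j\leq r}h_0(a_j)=\sum_{l<j\leq r}g_c(a_j).
\end{equation}

If $l=0$, then $R''=R'$ and the proof is complete. Otherwise $c<\infty$, and we split $g_c=g^-+g^+$ into its parts on $(-1,0]$ and on $[0,\infty)$. As $g^-$ is nonincreasing, $\tr g^-(R'')\geq\tr g^-(R')$. The function $g^+$ is nondecreasing with values in $[0,h_0(c)]$, and $\lambda_j(R'')\geq\lambda_{j+l}(R')$. Hence $\tr g^+(R'')\geq\tr g^+(R')-l\,h_0(c)$, and so
\begin{equation}\label{eq:gain2}
\tr g_c(R')-\tr g_c(R'')\leq l\,h_0(c)=\sum_{j\leq l}g_c(a_j).
\end{equation}
Adding \eqref{eq:gain1} and \eqref{eq:gain2} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Write $R=R(M-N,\Lambda)$ and $R^\circ=R(M_{>r},\Lambda)$. We show that the eigenvalues of $\log(I+R)$ majorise those of $\log(I+R^\circ)$.

\emph{Step 1: the spectrum of $R^\circ$.} For $j\leq k$, let $p_j>0>-q_j$ be the eigenvalues of the block
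\[
\begin{pmatrix}a_j+b_j^2&b_j\\b_j&0\end{pmatrix}.
\]
They satisfy
\begin{equation}\label{eq:pq}
\frac{q_j^2}{b_j^2}+q_j\Bigl(1+\frac{a_j}{b_j^2}\Bigr)=1,\qquad(1+p_j)(1-q_j)=1+a_j .
\end{equation}
Since $\gamma(i)\geq1$, both $1/b_j^2$ and $a_j/b_j^2$ are nondecreasing in $j$. By \eqref{eq:pq}, $(q_j)$ is nonincreasing, and hence so is $(p_j)$. The nonzero eigenvalues of $R^\circ$ are $a_1,\dots,a_r$ and the numbers $p_j,-q_j$ for $r<j\leq k$.

\emph{Step 2: negative eigenvalues of compressions.} Let $r\leq m\leq k$ and $\cE_m=\Span(e_1,\dots,e_m)\subset\R^d$. Choose a subspace $\cY_m\subset\cE_m\cap\ker N^\top$ of dimension $m-r$. For a subspace $\cX\subset\R^d$, let $R_\cX$ be the compression of $R$ to $\cX\oplus\R^n$. We claim that, if $\cX\supset\cY_m$, then
\begin{equation}\label{eq:neg}
\text{the $j$-th smallest eigenvalue of $R_\cX$ is at most $-q_{r+j}$, for $j\leq m-r$.}
\end{equation}
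The quadratic form of $R(E,\Lambda)$ at $(x,z)$ is $x^\top\Lambda x+\|E^\top x\|^2+2\langle E^\top x,z\rangle$. So $R$ and $R(M,\Lambda)$ have the same compression to $\cY_m\oplus\R^n$. This space has codimension $r$ in $\cE_m\oplus\R^n$, on which the smallest eigenvalues of $R(M,\Lambda)$ are $-q_1,\dots,-q_m$. Lemma~\ref{lem:matrix}(ii) gives \eqref{eq:neg} for $\cX=\cY_m$, and then for every larger $\cX$.

\emph{Step 3: reduction to hinge functions.} The function $\Theta(v)=g_\psi(e^v-1)$ has the nondecreasing derivative $(e^v-1)\psi(e^v-1)$, and $\Theta(0)=\Theta'(0)=0$. It is thus a nonnegative mixture of the functions $(c-v)_+$ with $c<0$ and $(v-c)_+$ with $c>0$. Let $v_j$ and $v_j^\circ$ be the eigenvalues of $\log(I+R)$ and $\log(I+R^\circ)$, in nonincreasing order. For $c<0$, \eqref{eq:neg} with $m=k$ and $\cX=\R^d$ gives $\sum_j(c-v_j)_+\geq\sum_j(c-v_j^\circ)_+$.

\emph{Step 4: positive eigenvalues.} Let $c>0$. By Step 1, the numbers $v_j^\circ$ that exceed $c$ are $\log(1+a_j)$ for $j\leq l$ and $\log(1+p_j)$ for $r<j\leq m$, for some $0\leq l\leq r\leq m\leq k$. There are $s=l+m-r$ of them, and we may assume that $s\geq1$. Choose a subspace $\cX$ of dimension $s$ with $\cE_l+\cY_m\subset\cX\subset\cE_m$, and let $\Lambda_\cX$ be the compression of $\Lambda$ to $\cX$.

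The space $\cX$ is the orthogonal sum of $\cE_l$ and an $(m-r)$-dimensional subspace of $\Span(e_{l+1},\dots,e_m)$. By \eqref{eq:det} and Lemma~\ref{lem:matrix}(ii),
\[
\det(I+R_\cX)=\det(I+\Lambda_\cX)\geq\prod_{j\leq l}(1+a_j)\prod_{r<j\leq m}(1+a_j).
\]
The matrix $R_\cX$ has size $s+n$, and its quadratic form vanishes on $0\oplus\R^n$. Its $n$ smallest eigenvalues are therefore nonpositive. By \eqref{eq:neg}, the product of the $n$ smallest eigenvalues of $I+R_\cX$ is at most $\prod_{r<j\leq m}(1-q_j)$. Dividing, and using Lemma~\ref{lem:matrix}(ii) and \eqref{eq:pq}, we find
\[
\prod_{j\leq s}(1+\lambda_j(R))\geq\prod_{j\leq s}(1+\lambda_j(R_\cX))\geq\prod_{j\leq l}(1+a_j)\prod_{r<j\leq m}(1+p_j).
\]
Consequently $\sum_j(v_j-c)_+\geq\sum_{j\leq s}(v_j-c)\geq\sum_j(v_j^\circ-c)_+$. With Step 3, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(E,\Delta)$ correspond to an admissible pair $(A,\cC)$, and put $R_1=R(E,\Delta)$ and $R_0=R(M_{>r},\Lambda_{>r})$. By \eqref{eq:joint}, we must show that $\cD_f(R_1)\geq\cD_f(R_0)$. Replacing $\omega$ by $\min(\omega,m)$ and using monotone convergence, we may assume that $\omega$ is bounded.

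The function $\psi(t)=\E\,\omega(L-t\eta)$ of Lemma~\ref{lem:interp} is then bounded and nonnegative. It is nonincreasing because $\omega$ is nondecreasing. Applying \eqref{eq:exp} to a primitive of $\omega$ gives
\begin{equation}\label{eq:tpsi}
t\psi(t)=\E\int_{L-t\eta}^L\omega(\tau)\dd\tau=\int_0^t\E[\eta\,\omega(L-u\eta)]\dd u ,
\end{equation}
so $t\psi(t)$ is nondecreasing. By Lemmas~\ref{lem:cov} and~\ref{lem:mean},
\begin{equation}\label{eq:chain}
\tr g_\psi(R_1)\geq\tr g_\psi(R(E,\Lambda))-\sum_{j\leq r}g_\psi(a_j)\geq\tr g_\psi(R(M_{>r},\Lambda))-\sum_{j\leq r}g_\psi(a_j)=\tr g_\psi(R_0).
\end{equation}
Now \eqref{eq:interp} yields $\cD_f(R_1)\geq\cD_f(R_0)$.

We turn to uniqueness. If $a_r=a_{r+1}$, then exchanging the indices $r$ and $r+1$ in \eqref{eq:svd} produces a second solution. Suppose that $a_r>a_{r+1}$, that $f$ is strictly convex, that $\cD_f(R_0)<\infty$, and that $(A,\cC)$ is not the truncated pair. Strict convexity and monotonicity imply that $\omega>0$ everywhere. Write $\omega=\min(\omega,1)+(\omega-1)_+$. The first part of the proof applies to the second summand, so it suffices to prove a strict inequality when $0<\omega\leq1$.

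Let $t_0>0$ exceed all eigenvalues of $R_0$ and $R_1$, and set
\[
\epsilon=\min\{\psi(t_0),\ \E[\eta\,\omega(L-t_0\eta)]\}>0 .
\]
On $(-1,t_0]$, the function $\psi-\epsilon$ is nonnegative and nonincreasing, and $t(\psi(t)-\epsilon)$ is nondecreasing by \eqref{eq:tpsi}. These properties persist if we continue the function by $t_0(\psi(t_0)-\epsilon)/t$ for $t>t_0$. Applying \eqref{eq:chain} to this continuation gives
\[
\cD_f(R_1)-\cD_f(R_0)\geq\frac\epsilon2\bigl(\tr h_0(R_1)-\tr h_0(R_0)\bigr).
\]
By \eqref{eq:det} and \eqref{eq:renyi}, the right-hand side is $\epsilon$ times the difference of the averaged reverse KL divergences. It is positive by Theorem~\ref{thm:renyi} with $\alpha=0$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:proj}}

\begin{proof}[Proof of Proposition~\ref{prop:ridge}]
Let $\mathsf P$ be the law of $(X,Y)$. Let $\mathsf Q$ be the law with the same marginal for $Y$ and with conditional distributions $\nu(y)$. The left-hand side of the claim is $D_f(\mathsf P\Vert\mathsf Q)$.

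Put $X_j=\langle X,\cC_\pr^{-1/2}w_j\rangle$ for $j\leq k$. Under $\mathsf P$, the pairs $(X_j,\xi_j)$ are independent and Gaussian, with standard marginals and correlation $\rho_j=(a_j/(1+a_j))^{1/2}$. The approximation $\mu_r^{(2)}$ is exact in the coordinates $j\leq r$ and agrees with the prior in the others. Hence the right-hand side of the claim is $D_f(\mathsf P^\circ\Vert\mathsf Q^\circ)$, where $\mathsf P^\circ$ is the law of $(X_j,\xi_j)_{r<j\leq k}$ under $\mathsf P$, and $\mathsf Q^\circ$ is standard Gaussian.

Choose orthonormal vectors $u_1,\dots,u_{k-r}\in\Span(w_1,\dots,w_k)$ that are orthogonal to $\ran(\cC_\pr^{1/2}U^*)$, and set $Z_j=\langle X,\cC_\pr^{-1/2}u_j\rangle$. Under the prior, $Z$ is standard Gaussian and independent of $UX$. By \eqref{eq:ridge}, the vector $(Z,\xi)$ is thus standard Gaussian under $\mathsf Q$.

Under $\mathsf P$, the vectors $Z$ and $\xi$ are jointly Gaussian with standard marginals. The product of their cross-covariance with its transpose is a compression of $\diag(\rho_1^2,\dots,\rho_k^2)$ to a subspace of codimension $r$. By Lemma~\ref{lem:matrix}(ii), the singular values of the cross-covariance satisfy $\rho_j'\geq\rho_{r+j}$.

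Rotate $Z$ and $\xi$ so that the cross-covariance is diagonal, and keep the first $k-r$ pairs of coordinates. Then replace $Z_j$ by $\theta_jZ_j+(1-\theta_j^2)^{1/2}Z_j'$, where $\theta_j=\rho_{r+j}/\rho_j'$ and $Z'$ is an independent standard Gaussian vector. This Markov kernel maps $\mathsf P$ to $\mathsf P^\circ$ and $\mathsf Q$ to $\mathsf Q^\circ$. The claim follows from Lemma~\ref{lem:dpi}.
\end{proof}

\subsection{Proofs of Section~\ref{sec:examples}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $\mathscr F$ is closed under dilation, (a) implies (b) by Theorem~\ref{thm:main}. Clearly (b) implies (c). Assume (c), and let $F(\tau)=f(e^\tau)$. For a smooth, compactly supported $\phi\geq0$, define
\[
\widetilde f(t)=\int f(e^ut)\phi(u)\dd u,\qquad \omega(\tau)=e^{2\tau}\widetilde f''(e^\tau).
\]
Then $\omega\geq0$ is smooth, and $\omega$ and $\omega'$ grow at most exponentially. Integrating (c) against $\phi$ gives $\cD_{\widetilde f}(R_1)\geq\cD_{\widetilde f}(R_0)$ for all $a>0$, with $R_\varepsilon$ as in Example~\ref{ex:rot}. We shall deduce that $\omega'(0)\geq0$. Since $\omega'(0)$ is the value of the distribution $(F''-F')'$ at $\phi$, and $\phi\geq0$ is arbitrary, it then follows that $F''-F'$ is a nondecreasing function. This is statement (a).

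Let $\delta$ be the larger of the spectral radii of $R_0$ and $R_1$, so that $\delta\to0$ as $a\to0$. With $g_c$ as in the proof of Lemma~\ref{lem:cov}, define the continuous function
\[
\kappa(c)=\tr g_c(R_1)-\tr g_c(R_0).
\]
Both matrices have $E=M_{>1}$, so Lemma~\ref{lem:cov} gives $\kappa\geq0$. By \eqref{eq:charpoly}, $R_0$ has one positive eigenvalue, while $R_1$ has two: $a$ and the positive root of $t^2-b^2t-b^2$. Hence $\kappa'(c)=c/(1+c)$ for small $c>0$, and $\int_{-\delta}^\delta\kappa(c)\dd c>0$. Furthermore, $\tr h_0(R_1)=\tr h_0(R_0)$ by \eqref{eq:det}.

Let $\psi(t)=\E\,\omega(L-t\eta)$ be as in Lemma~\ref{lem:interp}. By the bound on $|L|$ and dominated convergence, for small $a$ all terms in \eqref{eq:interp} are finite and $\psi$ is continuously differentiable on $[-\delta,\delta]$. For the same reason,
\[
-\psi'(c)=\E[\eta\,\omega'(L-c\eta)]\longrightarrow\omega'(0)\quad\text{as }a\to0,\text{ uniformly for }|c|\leq\delta .
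\]
On $[-\delta,\delta]$ we have $g_\psi=\psi(\delta)h_0-\int_{-\delta}^\delta\psi'(c)g_c\dd c$. Thus \eqref{eq:interp} becomes
\[
\cD_{\widetilde f}(R_1)-\cD_{\widetilde f}(R_0)=-\frac12\int_{-\delta}^\delta\psi'(c)\kappa(c)\dd c .
\]
If $\omega'(0)<0$, the right-hand side is negative for small $a$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Let $\Phi(\varepsilon)=D_{\mathrm{TV}}(\cN(0,I),\cN(0,I+R_\varepsilon))$, which is the averaged loss of $\nu_\varepsilon$ by \eqref{eq:joint}. We show that its right derivative $\Phi'(0)$ is negative for small $a$.

The value $\Phi(\varepsilon)$ depends only on the three roots of the bracket in \eqref{eq:charpoly}. At $\varepsilon=0$, these roots are $t_1=p$, $t_2=-q$ and $t_3=0$. They are simple, hence smooth in $\varepsilon$. Implicit differentiation at $\varepsilon=0$ gives
\[
\frac{\dot t_1}{1+t_1}=-\frac\mu p,\qquad\frac{\dot t_2}{1+t_2}=-\frac\mu q,\qquad\mu=\frac{ab^2}{p+q}>0 .
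\]
Let $\pi$ be the standard Gaussian density on $\R^3$, and let $\pi_\varepsilon$ be the density of $\cN(0,\diag(1+t_j(\varepsilon)))$. Then $\Phi(\varepsilon)=\int(\pi-\pi_\varepsilon)_+$. The set $\{\pi=\pi_0\}$ is null, so dominated convergence gives $\Phi'(0)=-\int_{\{\pi>\pi_0\}}\dot\pi_0$.

Let $z$ denote the coordinates that are standard Gaussian under $\pi_0$, and put $\ell=\log(1+a)$. Since $(1+p)(1-q)=1+a$,
\[
\{\pi>\pi_0\}=\Omega=\{pz_1^2-qz_2^2<\ell\},\qquad \frac{\dot\pi_0}{\pi_0}=\sum_j\frac{\dot t_j}{2(1+t_j)}(z_j^2-1).
\]
The set $\Omega$ does not depend on $z_3$. Therefore
\[
\Phi'(0)=\frac\mu2\Bigl(\frac1p\,\E[(z_1^2-1)1_\Omega]+\frac1q\,\E[(z_2^2-1)1_\Omega]\Bigr).
\]
Substitute $z_2=x\sqrt{\ell/q}$, so that $\Omega=\{|z_1|<\sqrt{\ell/p}\,\sqrt{1+x^2}\}$. We use that $(z^2-1)e^{-z^2/2}$ is the derivative of $-ze^{-z^2/2}$. Integrating in $z_1$ for the first expectation, and by parts in $z_2$ for the second, we obtain
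\[
\E[(z_1^2-1)1_\Omega]=-C\int_\R\sqrt{1+x^2}\,e^{-\beta x^2/2}\dd x,\qquad
\E[(z_2^2-1)1_\Omega]=C\int_\R\frac{x^2}{\sqrt{1+x^2}}\,e^{-\beta x^2/2}\dd x ,
\]
with the same constant $C>0$ and with $\beta=\ell(1/p+1/q)$.

Write $\langle\cdot\rangle$ for the mean under the probability density proportional to $(1+x^2)^{-1/2}e^{-\beta x^2/2}$. Then $\Phi'(0)<0$ if and only if $(p-q)\langle x^2\rangle<q$. Integrating the derivative of $x(1+x^2)^{-1/2}e^{-\beta x^2/2}$ over $\R$ shows that $\beta\langle x^2\rangle=\langle(1+x^2)^{-1}\rangle$. Hence $\Phi'(0)<0$ if and only if
\begin{equation}\label{eq:tvcrit}
\Bigl\langle\frac1{1+x^2}\Bigr\rangle<\frac{\log(1+a)}{a+b^2}\Bigl(1+\frac qp\Bigr).
\end{equation}

For $i=1$ we have $b^2=a^3$, so $p=a+O(a^2)$ and $q/p=b^2/p^2=a+O(a^2)$. The right-hand side of \eqref{eq:tvcrit} is $1+a/2+O(a^2)$, and the left-hand side is less than $1$.

For $i=2$ we have $b^2=a$, so $p$ and $q$ are both asymptotic to $\sqrt a$. The right-hand side of \eqref{eq:tvcrit} tends to $1$, and $\beta\to0$. The left-hand side is at most $2/\int_\R(1+x^2)^{-1/2}e^{-\beta x^2/2}\dd x$, which tends to $0$.

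In both cases, \eqref{eq:tvcrit} holds for all sufficiently small $a$.
\end{proof}

\end{document}
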